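\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\mm}{\mathbf m}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Landau--Zener dynamics and quantum ergodicity]{Landau--Zener dynamics and quantum ergodicity for the Bochner-Schr\"odinger operator}
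\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classical limit of the Bochner-Schr\"odinger operator $H_p=\frac1p\Delta^{L^p}+V$ with a non-degenerate magnetic field, on the time scale on which states of bounded energy drift over distances of order one. In dimension at least four this limit is, in general, a Markov process and not a Hamiltonian flow. A state follows the Hamiltonian flow of a local Landau level. Where one cyclotron frequency is a sum of two, it jumps to other levels with Landau--Zener probabilities that do not depend on $p$. With this process in place of the flow, we prove an Egorov theorem and a quantum ergodicity theorem for the eigensections in a gap of the essential spectrum. The hypotheses hold for almost every metric and potential. We construct a wall whose edge states are quantum ergodic although all the Hamiltonian flows involved are completely integrable, and show that quantum ergodicity survives almost every small perturbation.
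\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
We work on a Riemannian manifold $(X,g)$ of dimension $2n$ carrying a Hermitian line bundle $L$ with a Hermitian connection $\nabla^L$. Both have bounded geometry, and $V$ is a real function, bounded with all its derivatives. For $p\in\NN$, the Bochner-Schr\"odinger operator and its unitary group are
\[
H_p=\frac1p(\nabla^{L^p})^*\nabla^{L^p}+V,\qquad U_p(t)=e^{-iptH_p}.
\]
The magnetic field $\mathbf B=iR^L$ is supposed to be uniformly non-degenerate: its eigenvalues relative to $g$ are $\pm ia_j(x)$, with $a_1\le\dots\le a_n$ and $\inf a_1>0$. The frequencies $a_j$ are Lipschitz functions. They are smooth on the open set $X_0$ where they are distinct. The local Landau levels are
\[
\Lambda_\bk(x)=\sum_{j=1}^n(2k_j+1)a_j(x)+V(x),\qquad \bk\in\ZZ_+^n.
\]
Let $dx=\mathbf B^n/n!$ be the Liouville measure. After multiplying all sections by a fixed positive function, we may and do define $L^2$ norms by $dx$.

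A \emph{state} is a point $z=(x,\bk)$ of $\cP=X\times\ZZ^n_+$. Its energy is $\Lambda(z)=\Lambda_\bk(x)$. We give $\cP$ the product $\mu$ of $dx$ and the counting measure. The Hamiltonian field $\xi_f$ of a function $f$ is defined by $\mathbf B(\cdot,\xi_f)=df$. The field $\xi_\bk=\xi_{\Lambda_\bk}$ on $X_0$ is the \emph{drift} of the level $\bk$.

On $\RR^{2n}$, put $\theta=\sum_\alpha\theta_\alpha dZ_\alpha=\frac12\sum_j(Z_{2j-1}dZ_{2j}-Z_{2j}dZ_{2j-1})$ and
\[
\pi_\alpha=-i\partial_\alpha-\theta_\alpha,\qquad b_j=(\pi_{2j-1}+i\pi_{2j})/\sqrt2,
\]
so that $[b_j,b_l^*]=\delta_{jl}$. Let $\cS_\bk$ be the space of Schwartz functions $\psi$ with $b_j^*b_j\psi=k_j\psi$ for all $j$. By the Darboux theorem, every $x\in X$ has an \emph{adapted chart}. This means coordinates $Z$ centered at $x$ and a unitary trivialization of $L$ in which
\[
\nabla^L=d-i\theta,\qquad g|_{Z=0}=\sum_j a_j(x)^{-1}(dZ_{2j-1}^2+dZ_{2j}^2).
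\]
Throughout, $\ep=p^{-1/2}$. An adapted chart defines contractions
\[
T_p:L^2(\RR^{2n})\to L^2(X,L^p),\qquad T_p\psi(Z)=\ep^{-n}\chi_0(Z)\psi(Z/\ep),
\]
where $\chi_0$ is a cutoff equal to $1$ near $0$. A \emph{wave packet} at $(x,\bk)$, $x\in X_0$, is a sequence
\[
u_p=c_pT_p\psi+o(1)\ \text{in } L^2,\qquad \psi\in\cS_\bk,\quad \|\psi\|=1,\quad |c_p|=1 .
\]
This notion does not depend on the chart (Section~\ref{s:expansion}).

\subsection{The limit process}
For $\mm\in\ZZ^n\setminus\{0\}$, put $\rho_\mm=2\sum_j m_ja_j$, so that $\Lambda_{\bk+\mm}=\Lambda_\bk+\rho_\mm$. If $\rho_\mm(x)=0$, we call $x$ \emph{resonant} and $\mm$ a resonance of order $|\mm|=\sum|m_j|$. On $X_0$ there are no resonances of order one or two. Up to sign, those of order three are
\begin{equation}\label{e:cubic}
a_{j_3}=a_{j_1}+a_{j_2},\qquad \mm=\mathbf e_{j_3}-\mathbf e_{j_1}-\mathbf e_{j_2},\qquad j_1\le j_2<j_3 .
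\end{equation}
Let $\Gamma\subset X$ be the closed set where one of these occurs.

A state $(x,\bk)$ with $x\in X_0$ satisfying \eqref{e:cubic} is a \emph{crossing} if all resonances of order at most six at $x$ are multiples of $\mm$ and
\[
v:=d\rho_\mm(\xi_\bk)(x)\ne0 .
\]
A state is \emph{singular} if $x\notin X_0$, or if $x\in\Gamma$ and it is not a crossing. The singular states form a closed set. The \emph{chain} of a crossing is the finite set $\cC=(\bk+\ZZ\mm)\cap\ZZ^n_+$. All its levels have the same energy and the same $v$ at $x$.

Let $g^{\alpha\beta}$ be the inverse metric in an adapted chart at a crossing. For $\eta\in\RR^{2n}$, put $\eta^\perp=(-\eta_2,\eta_1,\dots,-\eta_{2n},\eta_{2n-1})$ and $\zeta_j=(\eta_{2j-1}+i\eta_{2j})/\sqrt2$. The \emph{coupling} $\nu\in\CC$ is the coefficient of $\bar\zeta_{j_3}\zeta_{j_1}\zeta_{j_2}$ in the cubic form
\begin{equation}\label{e:nu}
\sum_{\alpha,\beta}(dg^{\alpha\beta})_0(\eta^\perp)\,\eta_\alpha\eta_\beta .
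\end{equation}
Its modulus does not depend on the chart. On $\CC^{\cC}$, let $J$ be the diagonal matrix with $J_{\bl\bl}=l_{j_3}$, and let $C$ be the Hermitian matrix whose only non-zero entries are
\[
C_{\bl+\mm,\bl}=\overline{C_{\bl,\bl+\mm}}=\nu\sqrt{(l_{j_3}+1)\,l_{j_1}(l_{j_2}-\delta_{j_1j_2})}.
\]
The \emph{transition probabilities} are defined by the Landau--Zener system
\begin{equation}\label{e:LZ}
\begin{gathered}
i\Phi'(s)=(vsJ+C)\Phi(s),\qquad \Phi(0)=1,\\
w_{\bl\bk}=\lim_{R\to\infty}\big|\big(\Phi(R)\Phi(-R)^{-1}\big)_{\bl\bk}\big|^2 .
\end{gathered}
\end{equation}
The limit exists by Lemma~\ref{l:LZ} and is a doubly stochastic matrix. For example, let $n=2$ and $\cC=\{(2,0),(0,1)\}$. By the Landau--Zener formula \cite{Zener}, the probability of changing level is
\begin{equation}\label{e:two}
1-\exp(-4\pi|\nu|^2/|v|).
\end{equation}

A \emph{path} of duration $t$ is a map $\gamma=(x,\bk):[0,t]\to\cP$ with the following properties. None of its values is singular. The curve $x$ is continuous and meets $\Gamma$ at finitely many times, all in $(0,t)$. Between these times $\bk$ is constant and $\dot x=\xi_\bk(x)$. At these times $\bk$ is right-continuous and stays in its chain. The weight $w(\gamma)$ is the product of the transition probabilities over all crossings of $\gamma$. We set
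\[
P_tF(z)=\sum_{\gamma(0)=z}w(\gamma)F(\gamma(t)),
\]
the sum being over the paths of duration $t$. Clearly $P_t1\le1$.

\subsection{Main results}
Start from a state $z$, follow the drift, and branch into the whole chain at each crossing. We call $(z,t)$ \emph{admissible} if, up to time $t$, this produces a finite tree whose branches are paths and are non-resonant at almost all times.

\begin{theorem}\label{t:packet}
Let $(z,t)$ be admissible and let $u_p$ be a wave packet at $z$. Then
\[
U_p(t)u_p=\sum_{\gamma(0)=z}\sqrt{w(\gamma)}\,u_{p,\gamma}+o(1)\quad\text{in }L^2,
\]
where $u_{p,\gamma}$ is a wave packet at $\gamma(t)$.
\end{theorem}

We turn to eigensections. For a compact interval $I$, let $\cP_I=\Lambda^{-1}(I)$ and let $\cK_I$ be its projection to $X$. Our starting point is the following result of Kordyukov.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Ko24}}]\label{t:Ko}
Let $\cK_{[a,b]}$ be compact and $I\subset(a,b)$. For large $p$, the spectrum of $H_p$ in $I$ is discrete, and the corresponding eigensections satisfy
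\[
\int_Xe^{2c\sqrt p\,d(x,\cK_{[a,b]})}|u|^2dx\le c'\|u\|^2
\]
with $c,c'>0$ independent of $p$ and $u$.
\end{theorem}

From now on, $I$ is as in this theorem; if $X$ is compact, it is arbitrary. Let $\Pi_p$ be the spectral projection of $H_p$ for $I$. Let $u_{p,j}$ be any orthonormal eigenbasis of its range, with eigenvalues $\lambda_{p,j}$, and put $\tr_p=(2\pi/p)^n\operatorname{Tr}$. Let $\mathcal A$ be the algebra of finite sums $F(x,\lambda)=\sum f_i(x)h_i(\lambda)$ with bounded continuous $f_i$ and $h_i$. We view $F$ as the function $F(x,\Lambda_\bk(x))$ on $\cP_I$, and put $\Op_p(F)=\sum\Pi_pf_i\,h_i(H_p)\Pi_p$.

Let $\mathcal Z\subset X$ be the projection of the set of singular states in $\cP_I$. We use two hypotheses.
\begin{itemize}
\item[(H1)] Almost every point of $\cK_I$ is non-resonant, $\mu(\Lambda^{-1}(\partial I))=0$, and the $r$-neighborhood of $\mathcal Z$ has volume $o(r)$ as $r\to0$.
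\item[(H2)] For almost every $z\in\cP_I$, distinct paths from $z$ of equal duration end at distinct states.
\end{itemize}

\begin{theorem}\label{t:egorov}
Assume \textup{(H1)} and \textup{(H2)}. Then $P_t$ is a strongly continuous contraction semigroup on $L^2(\cP_I,\mu)$, it preserves $\mu$, and $P_t1=1$. For $F,G\in\mathcal A$ and $t\ge0$,
\begin{equation}\label{e:egorov}
\lim_{p\to\infty}\tr_p\big(\Op_p(G)^*\,U_p(-t)\Op_p(F)U_p(t)\big)=\int_{\cP_I}(P_tF)\,\overline G\,d\mu .
\end{equation}
\end{theorem}

Let $\mathsf E$ be the orthogonal projection onto the functions fixed by all $P_t$. We call the process \emph{ergodic} if these are just the functions of the energy. For a bounded continuous $f$ on $X$, let $\langle f\rangle(\lambda)$ be its conditional expectation on $(\cP_I,\mu)$ given $\Lambda=\lambda$. At a regular value, this is the average of $f$ over the union of the hypersurfaces $\{\Lambda_\bk=\lambda\}$, with the measures $dx/d\Lambda_\bk$.

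\begin{theorem}\label{t:QE}
Assume \textup{(H1)} and \textup{(H2)}. For every $F\in\mathcal A$,
\[
\limsup_{p\to\infty}\Big(\frac{2\pi}p\Big)^n\sum_j\Big|\int_XF(x,\lambda_{p,j})|u_{p,j}|^2dx\Big|^2\le\|\mathsf EF\|^2 .
\]
In particular, if the process is ergodic and $\langle f\rangle$ is continuous on $I$, then
\begin{equation}\label{e:QE}
\lim_{p\to\infty}p^{-n}\sum_j\Big|\int_Xf|u_{p,j}|^2dx-\langle f\rangle(\lambda_{p,j})\Big|^2=0 .
\end{equation}
\end{theorem}

The sums have $(p/2\pi)^n(\mu(\cP_I)+o(1))$ terms, so \eqref{e:QE} says that almost all eigensections equidistribute.

The hypotheses hold for almost all data. To state this, let $\Omega$ be a relatively compact open neighborhood of $\cK_{[a,b]}$. Consider pairs consisting of a smooth symmetric $2$-tensor and a smooth real function, compactly supported in $\Omega$. Take a sequence $(g_i,V_i)$ of such pairs whose span is $C^2$-dense among them, which is absolutely summable in every $C^k$ norm, and which satisfies $\sum\|g_i\|_{C^0}<1$. Keeping $\nabla^L$ fixed, put
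\begin{equation}\label{e:family}
g^\omega=g+\sum\omega_ig_i,\qquad V^\omega=V+\sum\omega_iV_i,\qquad \omega\in[-1,1]^\NN .
\end{equation}

\begin{theorem}\label{t:generic}
For almost every $\omega$ with respect to the product of the uniform measures, $(g^\omega,V^\omega)$ satisfies \textup{(H1)} and \textup{(H2)}.
\end{theorem}

Finally, the jumps alone can produce equidistribution.

\begin{theorem}\label{t:example}
On $X=\RR\times S^1\times S^2$ there are $L$, $g$, $V$ and $I$ as above with the following properties. Exactly two levels take values in $I$, both drifts are completely integrable on $\cP_I$, and \eqref{e:QE} holds for every bounded continuous $f$. Moreover, \eqref{e:QE} holds for almost every member of any sufficiently $C^\infty$-small family \eqref{e:family}.
\end{theorem}

\subsection{Discussion}
Theorem~\ref{t:Ko} confines the eigensections in a gap to the interface $\cK_{[a,b]}$, and \cite{Ko25} counts them, extending the Weyl law of Demailly \cite{De}. Our results describe how these edge states move along the interface and how they are spread over it.

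For $n=1$ the levels never cross. The drift was obtained from a normal form by Raymond and V\~u Ng\d{o}c \cite{RV}, and Boil and V\~u Ng\d{o}c \cite{BV} propagated coherent states on its time scale. Each level then moves independently. In higher dimensions, Charles \cite{Ch} and Kordyukov \cite{Ko22} built a Toeplitz calculus for spectrally isolated groups of levels. Morin \cite{Mo} constructed a normal form near a well, up to the order of the first resonance. Ivrii \cite{Iv} took resonances of order three into account in remainder estimates for the Weyl law. To our knowledge, the motion through resonances has not been described before.

For $n\ge2$, resonances cannot in general be removed by a small perturbation, since \eqref{e:cubic} is a single equation. They matter because of a coincidence of scales. The Planck constant of the drift is $1/p$, and the first correction to the model operator couples the levels with strength $p^{-1/2}$. This is exactly the Landau--Zener scaling. Since $\nu$ and $v$ involve only first derivatives of $g$, the effect is also present for the Euclidean metric on $\RR^4$. The same coupling shows that the order $p^{-1/2}$ in the spectral estimate of \cite{Ch} is optimal, as expected in \cite{Ko24}; see Remark~\ref{r:optimal}.

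We borrow several ideas. Matching an adiabatic expansion to a Landau--Zener model is the method of Hagedorn and Joye \cite{HJ} in molecular dynamics. Asymptotic Markov semigroups for two-level systems are due to Lasser and Teufel \cite{LT}, building on \cite{FG}; see also \cite{FL}. In those works, either a small gap is a parameter of the model, or transitions concern only trajectories close to a crossing of higher codimension. Here they concern an open set of trajectories, for data independent of $p$. Theorem~\ref{t:QE} is deduced from Theorem~\ref{t:egorov} by the argument of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Ze,CdV}. Quantum ergodicity for branching dynamics, and the role of recombining trajectories, go back to Jakobson, Safarov and Strohmaier \cite{JSS}, where the branching comes from a discontinuous metric. Free groups of rotations appear as a source of quantum ergodicity in \cite{BLL}.

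Our results have the following limitations. We do not twist $L^p$ by a vector bundle, the time $t$ is fixed as $p\to\infty$, and we obtain no rates of convergence. If (H2) fails, Theorem~\ref{t:packet} remains true, but the packets may interfere.

Section~\ref{s:packet} contains the proof of Theorem~\ref{t:packet}, and Section~\ref{s:eigen} those of Theorems~\ref{t:egorov} and~\ref{t:QE}. Sections~\ref{s:generic} and~\ref{s:example} treat Theorems~\ref{t:generic} and~\ref{t:example}.

\section{Propagation of wave packets}\label{s:packet}

\subsection{Passage through one crossing}
Fix a non-singular state $(x_*,\bk)$, and let $x_\bl(t)$ be the trajectory of $\xi_\bl$ with $x_\bl(0)=x_*$. We call it \emph{clean} on an interval if it stays in $X_0$, is non-resonant at almost all times, and avoids $\Gamma$ for $t\ne0$. Let $t_-<0<t_+$.

\begin{prop}\label{p:one}
\textup{(a)} Suppose that $x_*\notin\Gamma$ and $x_\bk$ is clean on $[0,t_+]$. Then $U_p(t_+)$ maps wave packets at $(x_*,\bk)$ to wave packets at $(x_\bk(t_+),\bk)$.

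\textup{(b)} Suppose that $(x_*,\bk)$ is a crossing with chain $\cC$, that $x_\bk$ is clean on $[t_-,0]$, and that $x_\bl$ is clean on $[0,t_+]$ for all $\bl\in\cC$. If $u_p$ is a wave packet at $(x_\bk(t_-),\bk)$, then
\[
U_p(t_+-t_-)u_p=\sum_{\bl\in\cC}\sqrt{w_{\bl\bk}}\;u_{p,\bl}+o(1),
\]
where $u_{p,\bl}$ is a wave packet at $(x_\bl(t_+),\bl)$.
\end{prop}

We first derive the theorem. The proposition is proved in Section~\ref{s:proof-one}.

\subsection{Proof of Theorem \ref{t:packet}}
We use induction on the number of crossings in the tree. If there are none, part (a) applies. Otherwise, apply part (b) at the first crossing, with $t_+$ small. Each resulting packet sits at the root of an admissible tree with fewer crossings. The weights multiply, and the errors remain $o(1)$ by unitarity.

\subsection{Expansion in a moving chart}\label{s:expansion}
Below, $O(\ep^k)$ in an identity applied to $\psi$ denotes a section whose $L^2$ norm is at most $\ep^k$ times a Schwartz seminorm of $\psi$. Changing the cutoff $\chi_0$ changes $T_p\psi$ by $O(\ep^\infty)$.

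Put $Y=Z-\pi^\perp$. The operators $Y_\alpha$ commute with all $\pi_\beta$, and for linear forms $\ell,\ell'$ we have
\begin{equation}\label{e:Y}
\ell(Y)=\ell(Z)+\xi_\ell\cdot\pi,\qquad i[\ell(Y),\ell'(Y)]=\ell'(\xi_\ell).
\end{equation}
A metaplectic transformation therefore identifies $L^2(\RR^{2n})$ with $L^2(\RR^n)\otimes L^2(\RR^n)$, with $\pi$ acting on the first factor and $Y$ on the second. Then $\cS_\bk=e_\bk\otimes\cS(\RR^n)$, where $e_\bk$ are the Hermite functions. We define the entries of an operator $K$ by $K(e_\bk\otimes\varphi)=\sum_\bl e_\bl\otimes K_{\bl\bk}\varphi$.

In an adapted chart at $x$, rescaled by $\ep$, the operator $H_p$ is
\[
\sum\pi_\alpha g^{\alpha\beta}(\ep Z)\pi_\beta+V(\ep Z)+\ep^2q(\ep Z),
\]
where the smooth real function $q$ comes from the change of measure. Taylor's formula gives
\begin{equation}\label{e:exp}
H_pT_p\psi=T_p(\cH_0+\ep\cH_1+\ep^2\cH_2)\psi+O(\ep^3)
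\end{equation}
with symmetric operators $\cH_j$. In particular,
\[
\cH_1=\sum\pi_\alpha\,(dg^{\alpha\beta})_0(Z)\,\pi_\beta+dV_0(Z).
\]
Substituting $Z=Y+\pi^\perp$ and expressing $\pi$ through $b_j$ and $b_j^*$, we find:
\begin{itemize}
\item[(i)] $\cH_0$ is diagonal, with entries $\Lambda_\bk(x)$.
\item[(ii)] $(\cH_1)_{\bl\bk}$ is a linear form in $Y$ if $|\bl-\bk|\in\{0,2\}$, a constant if $|\bl-\bk|\in\{1,3\}$, and zero otherwise.
\item[(iii)] $(\cH_2)_{\bl\bk}$ is a polynomial of degree at most two in $Y$, and is zero if $|\bl-\bk|>4$.
\item[(iv)] If $x\in X_0$, then $(\cH_1)_{\bk\bk}=d\Lambda_\bk(Y)$. At a crossing, $(\cH_1)_{\bl\bk}=C_{\bl\bk}$ for distinct $\bl,\bk\in\cC$.
\end{itemize}
The first claim in (iv) follows from the formula $da_j=\frac12(dg^{2j-1,2j-1}+dg^{2j,2j})$ for the derivative of a simple eigenvalue. The second holds because $b_{j_3}^*b_{j_1}b_{j_2}$ is the only monomial of degree at most three that shifts $\bk$ by $\mm$.

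Two adapted charts at $x\in X_0$ differ by a map $Z\mapsto\mathsf RZ+O(|Z|^2)$ with $\mathsf R\in SO(2)^n$. Since $\mathsf R$ preserves $\theta$, the trivializations differ by a phase of the form $\mathrm{const}+O(|Z|^3)$. Hence
\[
T_p'\psi=c_pT_p(1+\ep G)\mathsf R_*\psi+O(\ep^2),
\]
where $|c_p|=1$ and $G$ is a differential operator with polynomial coefficients. The rotation $\mathsf R_*$ multiplies each $b_j$ by a phase, so it preserves $\cS_\bk$. Thus wave packets do not depend on the chart. Apart from conjugation by $\mathsf R_*$, the operator $\cH_1$ changes by $[\cH_0,G]$, which has no entries between levels of equal energy. So $|\nu|$, and with it $w_{\bl\bk}$, does not depend on the chart either.

\begin{lemma}\label{l:moving}
Let $x(t)$ be a trajectory of $\xi_\bk$ of energy $\lambda$, defined on a compact interval containing $0$. Every adapted chart at $x(0)$ extends to a smooth family of adapted charts at $x(t)$ whose maps $T_{p,t}$ satisfy
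\begin{equation}\label{e:moving}
i\ep^2(\partial_tT_{p,t})\psi=T_{p,t}\big(\lambda+\ep\,d\Lambda_\bk(Y)+\ep^2Q\big)\psi+O(\ep^3).
\end{equation}
Here $d\Lambda_\bk$ is taken at $x(t)$, and $Q=Q(t)$ is a symmetric polynomial of degree at most two in $(Z,\pi)$. For fixed $s$, with $d\Lambda_\bk$ taken at $x(0)$,
\begin{equation}\label{e:match}
T_{p,\ep s}\psi=e^{-i\lambda s/\ep}\,T_{p,0}\,e^{-is\,d\Lambda_\bk(Y)}\psi+O(\ep).
\end{equation}
\end{lemma}

\begin{proof}
The eigenplanes of $\mathbf B$ are smooth on $X_0$. The Darboux theorem and the Poincar\'e lemma with parameters therefore give a smooth family $\varkappa_t$ of adapted charts, on a small ball, starting with the given one. The pull-back of $\nabla^L$ by $(t,Z)\mapsto\varkappa_t(Z)$ is $d-i(\theta+F_t\,dt)$ with a real function $F_t$. Its curvature shows that $(d\varkappa_t)^{-1}\partial_t\varkappa_t=\xi_{F_t}$. In particular, $dF_t=d\Lambda_\bk$ at $Z=0$. Multiplying the trivializations by a function of $t$, we arrange that $F_t(0)=\lambda$.

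In the rescaled moving chart, $i\ep^2\partial_t$ becomes $i\ep^2\partial_t+F_t(\ep Z)+\ep\,\xi_{F_t}(\ep Z)\cdot\pi$. The last term is symmetric because $\xi_{F_t}$ is divergence free. Taylor's formula and \eqref{e:Y} give \eqref{e:moving}. By \eqref{e:moving}, the $s$-derivative of $e^{i\lambda s/\ep}T_{p,\ep s}e^{is\,d\Lambda_\bk(Y)}\psi$ is $O(\ep)$, which gives \eqref{e:match}.
\end{proof}

\subsection{The adiabatic region}
For sections $u,u'$ depending on $p$ and on $R\ge1$, we write $u\simeq u'$ if
\[
\lim_{R\to\infty}\limsup_{p\to\infty}\min_{|c|=1}\|u-cu'\|=0 .
\]
We will use Duhamel's inequality
\begin{equation}\label{e:duhamel}
\|U_p(t'-t)u(t)-u(t')\|\le\ep^{-2}\Big|\int_t^{t'}\|(H_p-i\ep^2\partial_\tau)u(\tau)\|\,d\tau\Big| .
\end{equation}

\begin{lemma}\label{l:adiabatic}
Let $(x_*,\bk)$ be a crossing, let $x_\bk$ be clean between $0$ and $t_1\neq0$, and put $t_R=R\ep\operatorname{sign}t_1$. There is a unitary operator $M$ mapping $\cS(\RR^n)$ onto itself such that, for all $\varphi\in\cS(\RR^n)$,
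\[
U_p(t_1-t_R)\,T_{p,t_R}(e_\bk\otimes\varphi)\simeq T_{p,t_1}(e_\bk\otimes M\varphi).
\]
If instead $x_*\notin\Gamma$, the same holds with $t_R=0$.
\end{lemma}

\begin{proof}
We take $t_1>0$; the other sign is treated identically. By \eqref{e:exp} and \eqref{e:moving},
\[
(H_p-i\ep^2\partial_t)T_{p,t}\psi(t)=T_{p,t}\cL\psi(t)+O(\ep^3),\qquad \cL=\cL_0+\ep\cL_1+\ep^2(\cL_2-i\partial_t),
\]
where $\cL_0=\cH_0-\lambda$, $\cL_1=\cH_1-d\Lambda_\bk(Y)$ and $\cL_2=\cH_2-Q$. The entries of $\cL_0$ are $\delta_\bl(t)=\Lambda_\bl(x_\bk(t))-\lambda$, and $(\cL_1)_{\bk\bk}=0$ by (iv).

For $0<|\bl-\bk|\le3$, the function $\delta_\bl$ has no zeros, except for a simple zero at $t=0$ when $\bl=\bk\pm\mm$. Put
\[
K(t)=(\cL_2)_{\bk\bk}-\sum_{\bl\ne\bk}\delta_\bl^{-1}(\cL_1)_{\bk\bl}(\cL_1)_{\bl\bk}.
\]
By (ii), the terms with $\bl=\bk\pm\mm$ are real scalars of size $O(t^{-1})$. The sum of the other terms is a symmetric polynomial of degree at most two in $Y$, smooth on $[0,t_1]$. Its propagator $M(t)$, with $M(0)=1$, is unitary and acts on $\cS(\RR^n)$ by isomorphisms depending smoothly on $t$; see \cite{CR}. So $i\dot\phi=K\phi$ has a solution $\phi(t)=e^{i\alpha(t)}M(t)\varphi$ on $(0,t_1]$ with real $\alpha$. Define
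\begin{gather*}
\psi_0=e_\bk\otimes\phi,\qquad \psi_1=-\sum_{\bl\ne\bk}\delta_\bl^{-1}e_\bl\otimes(\cL_1)_{\bl\bk}\phi,\\
r=\cL_1\psi_1+(\cL_2-i\partial_t)\psi_0=\sum_\bl e_\bl\otimes r_\bl .
\end{gather*}
Then $\cL_0\psi_0=0$ and $\cL_0\psi_1+\cL_1\psi_0=0$. The choice of $\phi$ gives $r_\bk=0$, and $r_\bl=0$ for $|\bl-\bk|>6$. In every Schwartz seminorm, $\psi_1$ and $r$ are $O(t^{-1})$, and their $t$-derivatives are $O(t^{-2})$.

The zeros of the $\delta_\bl$ with $0<|\bl-\bk|\le6$ form a closed null set. By the definition of a crossing, those at $t=0$ are simple. Given $\kappa>0$, we can therefore choose a smooth $\chi:[0,t_1]\to[0,1]$ that equals $1$ near $0$, vanishes near all the other zeros, and satisfies $\int(1-\chi)\|r\|\,dt<\kappa$. Put
\[
\psi_2=-\chi\sum_{\bl\ne\bk}\delta_\bl^{-1}e_\bl\otimes r_\bl,\qquad \psi=\psi_0+\ep\psi_1+\ep^2\psi_2 .
\]
Then $\psi_2=O(t^{-2})$ and $\dot\psi_2=O(t^{-3})$. In particular, $\psi$ is bounded in $\cS(\RR^{2n})$ for $t\ge\ep$. We have
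\[
\ep^{-2}\cL\psi=(1-\chi)r+\ep\big(\cL_1\psi_2+(\cL_2-i\partial_t)\psi_1\big)+\ep^2(\cL_2-i\partial_t)\psi_2 .
\]
Apply \eqref{e:duhamel} to $T_{p,t}\psi(t)$ on $[R\ep,t_1]$. Its right-hand side is at most
\[
\kappa+c_\kappa\int_{R\ep}^{t_1}\big(\ep t^{-2}+\ep^2t^{-3}+\ep\big)\,dt\le\kappa+c'_\kappa(R^{-1}+\ep).
\]
Moreover, $\psi-\psi_0$ is $O(R^{-1})$ at $t=R\ep$ and $O(\ep)$ at $t=t_1$, and $M(R\ep)\varphi\to\varphi$ as $p\to\infty$. Let $p\to\infty$, then $R\to\infty$, then $\kappa\to0$. This proves the claim with $M=M(t_1)$.

If $x_*\notin\Gamma$, take $\chi$ vanishing near all the zeros. No negative powers of $t$ occur, and the error on $[0,t_1]$ is at most $\kappa+c_\kappa\ep$.
\end{proof}

\subsection{The Landau--Zener region}
Fix a crossing of energy $\lambda$ and an adapted chart at $x_*$. Put $\Phi_0(s)=e^{-ivs^2J/2}$ and $\Psi=\Phi_0^{-1}\Phi$, with $\Phi$ from \eqref{e:LZ}.

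\begin{lemma}\label{l:LZ}
There is a real diagonal matrix $\beta$ such that $|s|^{i\beta}\Psi(s)$ has unitary limits $\Psi_\pm$ as $s\to\pm\infty$. Consequently, $w_{\bl\bk}=|S_{\bl\bk}|^2$ with $S=\Psi_+\Psi_-^{-1}$.
\end{lemma}

\begin{proof}
The matrix $J$ has simple spectrum and $C$ has zero diagonal. So $v[J,G_1]=-C$ has a solution with zero diagonal. Let $\beta$ be the diagonal part of $CG_1$. Its entries $\sum_{\bl\neq\bk}|C_{\bl\bk}|^2/(v(k_{j_3}-l_{j_3}))$ are real. Solve $v[J,G_2]=\beta-CG_1$. Then
\[
\widetilde\Phi(s)=(1+s^{-1}G_1+s^{-2}G_2)\Phi_0(s)|s|^{-i\beta}
\]
satisfies the equation in \eqref{e:LZ} up to $O(s^{-2})$. Since $\Phi$ is unitary, the derivative of $\Phi^{-1}\widetilde\Phi$ is integrable at $\pm\infty$, and the lemma follows.
\end{proof}

By (iv), the compression of $\cH_1$ to the levels of the chain is
\[
A=D+C,\qquad D=\operatorname{diag}\big(d\Lambda_\bl(Y)\big)_{\bl\in\cC}.
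\]
We can write $D=\mathsf P+\mathsf QJ$, where $\mathsf Q=d\rho_\mm(Y)$ and $\mathsf P=d\Lambda_\bk(Y)-k_{j_3}\mathsf Q$. By \eqref{e:Y}, $i[\mathsf P,\mathsf Q]=v\ne0$. After a metaplectic transformation of the second factor, $\mathsf P=-i\partial_y$ and $\mathsf Q=vy$, where $y$ is the first coordinate on $\RR^n$. Hence
\begin{equation}\label{e:conj}
A=\Phi(y)\,\mathsf P\,\Phi(y)^{-1},\qquad D=\Phi_0(y)\,\mathsf P\,\Phi_0(y)^{-1}.
\end{equation}
The derivatives of $\Phi$ grow polynomially, so $e^{-isA}$ preserves the Schwartz space.

\begin{lemma}\label{l:inner}
For $\psi\in\bigoplus_{\bl\in\cC}\cS_\bl$ and fixed $s$,
\[
U_p(\ep s)T_p\psi=e^{-i\lambda s/\ep}\,T_pe^{-isA}\psi+O(\ep).
\]
As $R\to\infty$, we have the strong convergence
\begin{equation}\label{e:S}
R^{i\beta}e^{iRD}e^{-2iRA}e^{iRD}R^{-i\beta}\longrightarrow\Phi_0(y)S\Phi_0(y)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
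Let $\psi_0=e^{-isA}\psi$. The vector $(\cH_1-A)\psi_0$ has components only on levels outside $\cC$ at distance at most three from $\cC$. Their energies differ from $\lambda$, so we can put $\psi_1=-(\cH_0-\lambda)^{-1}(\cH_1-A)\psi_0$. By \eqref{e:exp},
\[
(H_p-i\ep\partial_s)\big[e^{-i\lambda s/\ep}T_p(\psi_0+\ep\psi_1)\big]=O(\ep^2),
\]
and \eqref{e:duhamel} with $t=\ep s$ gives the first claim.

By \eqref{e:conj}, $e^{iRD}e^{-2iRA}e^{iRD}$ is multiplication by the unitary matrix
\[
\Phi_0(y)\Psi(y+R)\Psi(y-R)^{-1}\Phi_0(y)^{-1}.
\]
So \eqref{e:S} follows from Lemma~\ref{l:LZ} and dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{p:one}}\label{s:proof-one}
Part (a) is the last assertion of Lemma~\ref{l:adiabatic}.

For part (b), extend the fixed chart at $x_*$ along each trajectory $x_\bl$ by Lemma~\ref{l:moving}, and denote the resulting maps by $T^\bl_{p,t}$. By Lemma~\ref{l:adiabatic} with $t_1=t_-$ and by \eqref{e:match}, there is a unit vector $\varphi\in\cS(\RR^n)$ such that
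\[
U_p(-R\ep-t_-)u_p\simeq T^\bk_{p,-R\ep}(e_\bk\otimes\varphi)\simeq T_pe^{iRD}(e_\bk\otimes\varphi).
\]
Put $\varphi_\bl=e^{-iv(l_{j_3}-k_{j_3})y^2/2}\varphi$. By Lemma~\ref{l:inner} and \eqref{e:match},
\begin{align*}
U_p(R\ep-t_-)u_p&\simeq T_pe^{-2iRA}e^{iRD}(e_\bk\otimes\varphi)\\
&\simeq\sum_{\bl\in\cC}R^{-i\beta_{\bl\bl}}S_{\bl\bk}\,T_pe^{-iRD}(e_\bl\otimes\varphi_\bl)\\
&\simeq\sum_{\bl\in\cC}R^{-i\beta_{\bl\bl}}S_{\bl\bk}\,T^\bl_{p,R\ep}(e_\bl\otimes\varphi_\bl).
\end{align*}
The profiles $\varphi_\bl$ do not depend on $R$, so we may apply Lemma~\ref{l:adiabatic} to each term, with $t_1=t_+$. We find that the upper limit, as $p\to\infty$, of
\[
\min_{|c_\bl|=1}\Big\|U_p(t_+-t_-)u_p-\sum_{\bl\in\cC}c_\bl\sqrt{w_{\bl\bk}}\;T^\bl_{p,t_+}(e_\bl\otimes M_\bl\varphi_\bl)\Big\|
\]
is $o(1)$ as $R\to\infty$. This expression does not involve $R$, so it tends to zero. This proves part (b).

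\section{Distribution of eigensections}\label{s:eigen}

\subsection{Traces and wave packets}
Let $u_p$ be a wave packet at $z=(x,\bk)$. If $f$ and $h$ are bounded Borel functions, continuous at $x$ and at $\Lambda(z)$ respectively, then
\begin{equation}\label{e:scalar}
fu_p=f(x)u_p+o(1),\qquad h(H_p)u_p=h(\Lambda(z))u_p+o(1).
\end{equation}
The second relation follows from \eqref{e:exp} and the spectral theorem. Wave packets at distinct states are asymptotically orthogonal.

Identify $L^p_x$ with $\CC$ by an adapted chart. Define $\mathsf k_{p,x}$ in the range of $\Pi_p$ by $\langle u,\mathsf k_{p,x}\rangle=(2\pi)^{n/2}\ep^nu(x)$ for all $u$ in that range. For any operator $A_p$ on this range,
\begin{equation}\label{e:trace}
\tr_pA_p=\int_X\langle A_p\mathsf k_{p,x},\mathsf k_{p,x}\rangle\,dx .
\end{equation}

\begin{lemma}\label{l:trace}
If no $\Lambda_\bk(x)$ lies in $\partial I$, then
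\[
\mathsf k_{p,x}=\sum_{\bk:\,\Lambda_\bk(x)\in I}T_p\psi_\bk+o(1)
\]
with unit vectors $\psi_\bk\in\cS_\bk$. If $\sup_p\|A_p\|<\infty$ and the integrand in \eqref{e:trace} converges almost everywhere, then $\tr_pA_p$ converges to the integral of the limit.
\end{lemma}

\begin{proof}
A unit vector $u$ in the range of $\Pi_p$ satisfies $\|H_p^Nu\|\le c^N$ for all $N$. By interior elliptic estimates, the rescaled function $\ep^nu(\ep Z)$ is bounded in $C^1$ on the unit ball. The bound is uniform in large $p$ and in $x$ in a compact set. In particular, $\|\mathsf k_{p,x}\|$ is locally uniformly bounded.

Let $\psi^\kappa\ge0$ be a smooth function supported in $|Z|\le\kappa$ with integral $(2\pi)^{n/2}$. The $C^1$ bound gives $\|\mathsf k_{p,x}-\Pi_pT_p\psi^\kappa\|\le c\kappa$. Let $\Pi=1_I(\cH_0)$. The relation $\Pi_pT_p\psi=T_p\Pi\psi+o(1)$ holds on each $\cS_\bk$, as in \eqref{e:scalar}, and hence on $L^2$ by density. As $\kappa\to0$, $\Pi\psi^\kappa$ converges in $L^2$ to $(2\pi)^{n/2}\Pi(\cdot,0)$. By the Laguerre formula for the kernels of the Landau projections, this is the sum of the unit vectors
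\[
\psi_\bk=(2\pi)^{-n/2}e^{-|Z|^2/4}\prod_jL_{k_j}\big((Z_{2j-1}^2+Z_{2j}^2)/2\big)\in\cS_\bk .
\]
This proves the first claim.

Let $K$ be a compact neighborhood of $\cK_{[a,b]}$. By Theorem~\ref{t:Ko},
\[
\int_{X\setminus K}\|\mathsf k_{p,x}\|^2dx=o(1)\int_X\|\mathsf k_{p,x}\|^2dx,
\]
and the last integral is finite. It is therefore bounded in $p$, and the contribution of $X\setminus K$ to \eqref{e:trace} tends to zero. On $K$ we use dominated convergence.
\end{proof}

\begin{lemma}\label{l:null}
Suppose that almost every point of $\cK_I$ is non-resonant, and fix a countable set of times. For almost every $z\in\cP_I$, every path from $z$ is non-resonant at almost all times and has no crossing at the given times.
\end{lemma}

\begin{proof}
The \emph{itinerary} of a path is the list of its levels between successive crossings. There are countably many itineraries, so we fix one. Since $v\ne0$ at crossings, the set of initial points and durations for which it is realized is open. The crossing times are smooth functions of the initial point. Their derivative along the initial drift is $-1$, so their level sets are null. For fixed $t$, the map $x(0)\mapsto x(t)$ is a local diffeomorphism, the inverse being obtained by running the path backwards. Hence preimages of null sets are null, and Fubini's theorem completes the proof.
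\end{proof}

\subsection{Proof of Theorem \ref{t:egorov}}
Near singular states, a tree may have infinitely many crossings in finite time. We discard such branches, and control the error in the trace norm.

For $t=0$, \eqref{e:egorov} follows from \eqref{e:scalar} and Lemma~\ref{l:trace}. Let $t>0$, $N\in\NN$ and $\tau=t/N$. Let $c_0$ bound the speed of the drifts on $\cP_I$. Choose a continuous $\chi:X\to[0,1]$ that vanishes within distance $2c_0\tau$ of $\mathcal Z$ and equals $1$ beyond distance $3c_0\tau$. On the range of $\Pi_p$, put
\[
W_p=\big(U_p(\tau)\,\Pi_p\chi\Pi_p\big)^N .
\]
All factors are contractions, and $\Pi_p(1-\chi)\Pi_p\ge0$. A telescoping sum and Lemma~\ref{l:trace} give
\begin{equation}\label{e:kill}
\begin{aligned}
\limsup_{p\to\infty}\tr_p|U_p(t)\Pi_p-W_p|&\le N\lim_{p\to\infty}\tr_p\big(\Pi_p(1-\chi)\Pi_p\big)\\
&=N\int_{\cP_I}(1-\chi)\,d\mu .
\end{aligned}
\end{equation}
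By (H1), the right-hand side tends to zero as $N\to\infty$.

Suppose that $(x,\bk)\in\cP_I$ and $\chi(x)\ne0$. Up to time $\tau$, the tree from $(x,\bk)$ stays in a compact set of non-singular states. On this set $|v|$ is bounded below, so successive crossings are separated by a fixed positive time and the tree is finite. By Lemma~\ref{l:null}, for almost every $z\in\cP_I$ we can therefore apply Theorem~\ref{t:packet} and \eqref{e:scalar} $N$ times. For a wave packet $u_p$ at $z$, this gives
\[
W_p\Pi_pu_p=\sum_{\gamma(0)=z}\chi(\gamma)\sqrt{w(\gamma)}\,u_{p,\gamma}+o(1),\qquad \chi(\gamma)=\prod_{j=0}^{N-1}\chi(x(j\tau)),
\]
with finitely many non-zero terms.

By (H2), the packets $u_{p,\gamma}$ are asymptotically orthogonal. So are packets that come from different levels over the same non-resonant point, since their energies differ. Thus Lemma~\ref{l:trace} and \eqref{e:scalar} yield
\begin{multline*}
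\lim_{p\to\infty}\tr_p\big(\Op_p(G)^*W_p^*\Op_p(F)W_p\big)\\
=\int_{\cP_I}\overline{G(z)}\sum_{\gamma(0)=z}\chi(\gamma)^2w(\gamma)F(\gamma(t))\,d\mu(z).
\end{multline*}
We now let $N\to\infty$. A path avoids the singular states, but it could pass over a point of $\mathcal Z$ that is singular for another level. This happens only for a null set of $z$. Indeed, $\mathcal Z$ has zero $(2n-1)$-dimensional Hausdorff measure by (H1), so the union of the drift trajectories that meet it is null, and we argue as in Lemma~\ref{l:null}. For all other $z$, each path has $\chi(\gamma)=1$ for large $N$. Since $\sum w(\gamma)\le1$, dominated convergence and \eqref{e:kill} prove \eqref{e:egorov}.

Taking $F=G=1$, we get $P_t1=1$ almost everywhere. Taking $G=1$, we get $\int P_tF\,d\mu=\int F\,d\mu$ for $F\in\mathcal A$. So $\mu P_t$ and $\mu$ have the same image under the map $(x,\bk)\mapsto(x,\Lambda_\bk(x))$. This map is injective over the non-resonant points, and hence $\mu P_t=\mu$. By Jensen's inequality, $P_t$ is a contraction on $L^2$. The semigroup law follows by concatenating paths, in view of Lemma~\ref{l:null}. For continuous $F$, we have $P_tF\to F$ as $t\to0$ over $X_0\setminus\Gamma$, which gives strong continuity.

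\subsection{Proof of Theorem \ref{t:QE}}
Let
\[
A_{p,T}=\frac1T\int_0^TU_p(-t)\Op_p(F)U_p(t)\,dt .
\]
Its diagonal entries in the basis $u_{p,j}$ are $\int F(x,\lambda_{p,j})|u_{p,j}|^2dx$. So the upper limit in the theorem is at most
\[
\lim_{p\to\infty}\tr_p(A_{p,T}^*A_{p,T})=\frac2{T^2}\operatorname{Re}\int_0^T(T-t)\langle P_tF,F\rangle\,dt,
\]
where we used \eqref{e:egorov} and dominated convergence. By the mean ergodic theorem for contraction semigroups, the right-hand side tends to $\|\mathsf EF\|^2$ as $T\to\infty$. In the ergodic case, $F=f(x)-\langle f\rangle(\lambda)$ satisfies $\mathsf EF=0$, which gives \eqref{e:QE}.

\section{Genericity of the hypotheses}\label{s:generic}

Here we prove Theorem~\ref{t:generic}. The data do not change outside $\Omega$, so $\cK_{[a,b]}$ is a compact subset of $\Omega$ for every $\omega$. Only finitely many levels are involved.

\subsection{Proof of (H1)}
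In Darboux coordinates, the conditions in (H1) are semialgebraic conditions on the $1$-jet of $(g,V)$. Each resonance has positive codimension, and so does each condition $\Lambda_\bk\in\partial I$. The singular jets have codimension at least two, for the following reasons.
\begin{itemize}
\item The metrics with prescribed frequencies of multiplicities $n_i$ form an orbit $Sp(2n,\RR)/\prod U(n_i)$. So the metrics with these multiplicities have codimension $\sum(n_i^2-1)$, which is at least three if some $n_i>1$.
\item Simple frequencies can be varied independently. So two non-proportional resonances define a set of codimension two.
\item For a fixed value of $g$, the differentials $da_j$ and $dV$ are arbitrary. So $v=0$ is a non-trivial condition in addition to \eqref{e:cubic}.
\end{itemize}
On bounded sets, the $r$-neighborhood of a semialgebraic set of codimension at least two has volume $O(r^2)$; see \cite{Wo}.

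Let $K\subset\Omega$ be a compact subset of a Darboux chart. Finitely many of the $(g_i,V_i)$ span the $1$-jets at every point of $K$. Hence the law of the $1$-jet of $(g^\omega,V^\omega)$ at $x\in K$ has a bounded density, uniformly in $x$. Fubini's theorem gives the first two conditions in (H1) almost surely.

Let $\mathcal Z_r$ be the $r$-neighborhood of $\mathcal Z$. If $x\in\mathcal Z_r$, the jet at $x$ is within $O(r)$ of a singular jet. So the expectation of $\operatorname{vol}(\mathcal Z_r\cap K)$ is $O(r^2)$. Therefore $\sum_j2^j\operatorname{vol}(\mathcal Z_{2^{-j}}\cap K)<\infty$ almost surely, and then $\operatorname{vol}(\mathcal Z_r\cap K)=o(r)$. The interiors of countably many sets $K$ cover $\Omega$, and $\mathcal Z$ is compact. This proves (H1).

\subsection{Proof of (H2)}
For $n=1$ there are no crossings, so let $n\ge2$. By Fubini's theorem, it suffices to show that the pairs $(z,\omega)$ violating (H2) form a null set. By (H1) and Lemma~\ref{l:null}, we may assume that all paths from $z$ are non-resonant at almost all times.

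For a fixed itinerary, let $t_i(z,\omega)$ and $x_i(z,\omega)$ be the time and place of the $i$th crossing. They depend smoothly on the data. If $h$ is a smooth function of finitely many of these quantities, the set where $h=0$ and $\partial h/\partial\omega_j\ne0$ for some $j$ is null. By the density assumption, such a $j$ exists as soon as some perturbation $\delta V\in C_c^\infty(\Omega)$ changes $h$ to first order. We apply this observation to countably many functions $h$.

An \emph{arc} is a piece of a path between two successive crossings. At a non-resonant point, the energy determines the level. So two different arcs of the same energy cannot both pass through such a point.

\emph{Step 1. Almost surely, no path from $z$ has two crossings at the same point.} Suppose that $x_i=x_j$ with $i<j$ and $j$ minimal. The arc from $x_{j-1}$ to $x_j$ differs from all earlier arcs, because it starts at a different point. Choose a non-resonant point on it, so close to $x_{j-1}$ that it is not on the initial piece from $z$ to $x_1$. Near this point, take symplectic coordinates in which $\Lambda_\bk=\lambda+Z_1$ and the arc is the $Z_2$-axis. Let $\delta V$ have small support and equal $f(Z_2)Z_3$ near the axis, with $\int f\ne0$. This perturbation shifts the trajectory in the $Z_4$ direction. So it moves $x_j$ to first order and leaves $x_i$ fixed. The observation applies to a coordinate of $x_j-x_i$.

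\emph{Step 2.} Suppose that two distinct paths from $z$ of equal duration end at the same state. Following the drift backwards, we see that their last crossings occur at the same time, say $t_i=t'_{i'}$. They first separate at an earlier crossing. Let $e$ be the arc by which the first path leaves that crossing, and let $\bk$ be its level. By Step 1, we may assume that the first path traverses $e$ once and the second never does.

Choose a non-resonant point near the beginning of $e$, as in Step 1, and a bump function $f\ge0$ supported near it. The perturbation $\delta V=f\cdot(\Lambda_\bk-\lambda)$ changes the speed on $e$ and has no other effect on either path. So it changes $t_i-t'_{i'}$ to first order. The observation applies again, and Theorem~\ref{t:generic} is proved.

\section{Quantum ergodicity with integrable drifts}\label{s:example}

\subsection{The wall}
We denote points of $X=\RR\times S^1\times S^2$ by $(r,\vartheta,y)$, where $\vartheta\in\RR/2\pi\ZZ$ and $y=(y_1,y_2,y_3)$ is a unit vector. Let $\sigma$ be the area form of $S^2$. The form $\mathbf B=dr\wedge d\vartheta+\sigma$ has periods in $2\pi\ZZ$, so it equals $iR^L$ for some $L$. Put
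\begin{gather*}
g=e^{-y_3}dr^2+e^{y_3}d\vartheta^2+(2+h)^{-1}g_{S^2},\\
h=\tfrac1{40}\sin\vartheta+\alpha\big(\phi(\vartheta)y_1+\phi(\vartheta-\pi)y_2\big).
\end{gather*}
Here $\phi$ is smooth, compactly supported in $(0,\pi)$, and has integral one. We take $\alpha>0$ so small that $|h|\le\frac1{20}$ and $h$ vanishes only for $\vartheta\in\{0,\pi\}$. Let $V=V(r)$ be smooth and non-decreasing, with $V=r$ for $|r|\le\frac12$ and $V=\pm1$ for $\pm r\ge2$.

The frequencies are $a_1=1$ and $a_2=2+h$, so
\[
\Lambda_\bk=2(k_1+2k_2)+3+(2k_2+1)h+V .
\]
Let $[a,b]=[7-\frac14,7+\frac14]$ and $I=[7-\frac15,7+\frac15]$. Only the levels $(2,0)$ and $(0,1)$ take values in $[a,b]$, and they do so only for $|r|\le\frac25$. Thus $\cK_{[a,b]}$ is compact, and $\dot\vartheta=1$ on it for both drifts.

The set $\Gamma$ is given by $\vartheta\in\{0,\pi\}$, and $|v|=\frac1{20}$ there. So $\mathcal Z$ is empty. All level sets of $h$ are null, and (H1) follows.

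To compute the coupling, take as an adapted chart the product of a linear chart on the cylinder and a Darboux chart on the sphere. The part of \eqref{e:nu} that is quadratic in $(\eta_1,\eta_2)$ and linear in $(\eta_3,\eta_4)$ is
\[
dy_3(-\eta_4,\eta_3)\,(\eta_1^2-\eta_2^2)=dy_3(-\eta_4,\eta_3)\,(\zeta_1^2+\bar\zeta_1^2).
\]
Hence
\begin{equation}\label{e:nu-ex}
2|\nu|^2=|dy_3|^2_{g_{S^2}}=1-y_3^2 ,
\end{equation}
and the zeros of $\nu$ at the poles are non-degenerate. By \eqref{e:two}, all four transition probabilities are positive almost everywhere on $\Gamma$.

The time-$\alpha$ Hamiltonian flow of $y_j$ on $(S^2,\sigma)$ is a rotation $R_j$ through the angle $\alpha$ about the $j$th axis. Along the drift $\xi_\bk$, the point $y$ therefore moves by $R_1^{2k_2+1}$ as $\vartheta$ runs from $0$ to $\pi$, and by $R_2^{2k_2+1}$ as $\vartheta$ runs from $\pi$ to $2\pi$. The return map is a rotation. The height along its axis extends to a smooth first integral independent of the energy, so both drifts are completely integrable.

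For $\alpha=\arccos\frac13$, the rotations $R_1$ and $R_2$ generate a free group \cite[Theorem 2.1]{Wa}. By analyticity, the same is true for all but countably many $\alpha$, and we fix a small $\alpha$ with this property.

\subsection{Proof of Theorem \ref{t:example}}
Suppose that two distinct paths of equal duration have the same initial and final states. Then two distinct reduced words in $R_1,R_2$ agree at the point $y$ of the first crossing. Distinct rotations agree at only two points, so this happens for countably many $y$. Thus (H2) holds.

Let $F$ be fixed by all $P_t$. Since $P_t1=1$ and $\mu$ is invariant,
\[
\int_{\cP_I}\sum_{\gamma(0)=z}w(\gamma)|F(\gamma(t))-F(z)|^2d\mu(z)=2\|F\|^2-2\operatorname{Re}\langle P_tF,F\rangle=0 .
\]
For almost every $z$, all the weights are positive. By Fubini's theorem, $F$ is essentially constant on almost every arc, and it takes the same value on the four arcs that meet at almost any crossing point.

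At a fixed energy, the crossing points form two spheres, $\vartheta=0$ and $\vartheta=\pi$. For almost every energy, $F$ therefore defines functions $F_0$ and $F_\pi$ on them with
\begin{equation}\label{e:inv}
F_0=F_\pi\circ R_1=F_\pi\circ R_1^3,\qquad F_\pi=F_0\circ R_2=F_0\circ R_2^3 .
\end{equation}
It follows that $F_0$ is invariant under $R_1^2$ and $R_2^2$. These are irrational rotations about different axes, so they generate a dense subgroup of $SO(3)$. Hence $F_0$ is constant, and the process is ergodic. All energies in $I$ are regular values, so $\langle f\rangle$ is continuous. Theorem~\ref{t:QE} gives \eqref{e:QE}.

For the last assertion we use the stable ergodicity theorem of Dolgopyat and Krikorian \cite{DK}. It states the following for $S^2$: \emph{if finitely many rotations generate a dense subgroup of $SO(3)$, then any area-preserving diffeomorphisms sufficiently $C^\infty$-close to them have no non-constant common invariant measurable function.}

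After a small perturbation of $(g,V)$, the same two levels are involved. The set $\Gamma$ still consists of two hypersurfaces transverse to both drifts on $\cP_I$. The zeros of $\nu$ remain a null subset of $\Gamma$, since they were non-degenerate. At each energy, the crossing points form two spheres close to the original ones, on which $\mathbf B$ is an area form of total area $4\pi$. By Moser's theorem, we identify them with $(S^2,\sigma)$ by maps close to the identity.

The four Poincar\'e maps between the spheres preserve $\mathbf B$. They are close to $R_1,R_1^3,R_2,R_2^3$, uniformly for energies in $I$. By Theorem~\ref{t:generic}, (H1) and (H2) hold almost surely. In that case we obtain \eqref{e:inv} with the perturbed maps, and $F_0$ is invariant under two area-preserving diffeomorphisms close to $R_1^2$ and $R_2^2$. So $F_0$ is constant, and Theorem~\ref{t:QE} applies again. This proves Theorem~\ref{t:example}.

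\begin{remark}\label{r:optimal}
Take $h=0$ and $V=0$, and replace $\RR$ by $\RR/\ZZ$ so that $X$ is compact. All local Landau levels are now odd integers. At a point with $y_3=0$, the compression of $\cH_1$ to the levels $(2,0)$ and $(0,1)$ is the matrix $C$, whose eigenvalues are $\pm1$ by \eqref{e:nu-ex}. Let $\psi_0$ be a corresponding Schwartz eigenvector, and define $\psi_1$ as in the proof of Lemma~\ref{l:inner}. Then
\[
(H_p-7\mp\ep)T_p(\psi_0+\ep\psi_1)=O(\ep^2),
\]
so $H_p$ has eigenvalues $7\pm p^{-1/2}+O(p^{-1})$. Thus the bound $O(p^{-1/2})$ of \cite{Ch} for the distance from the eigenvalues to the local Landau levels cannot be improved.
\end{remark}

\end{document}
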